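\documentclass{article}
\usepackage{amsmath,amssymb}
\def\E{\mathop{\hbox{\sf E}}\nolimits}
\def\P{\mathop{\hbox{\sf P}}\nolimits}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\proof{\par\noindent{\bf Proof.\ }}
\def\eop{\hfill$\Box$\vskip 3mm}
\def\step#1{\smallskip\noindent{\em #1.}\ }
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Convex allocation to Poisson points in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the plane can be divided, in an isometry-invariant way, into convex polygons of unit area, one for each point of a Poisson process and containing that point. The same follows in every dimension $d\ge2$. The main tool is a way of exchanging area between two adjacent polygons while keeping all pieces convex.
\end{abstract}

\section{The problem}

Let $X$ be a Poisson process of unit intensity in $\R^d$. Its points are {\em centers}, and the points of $\R^d$ are {\em sites}. A {\em fair allocation} gives each center a {\em territory} of volume one, so that the territories are disjoint and cover almost every site. It is {\em invariant} if the joint law of centers and territories is invariant under translations, and {\em equivariant} if moreover the territories are a function of $X$.

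Hoffman, Holroyd and Peres \cite{hhp} asked whether territories can be connected in the plane. Krikun \cite{kr} showed that they can, and asked whether his territories are bounded and whether they can be made simply connected. Holroyd and Martin \cite{hm} found an invariant allocation with bounded connected territories, which are polyominoes routed around one another. For $d\ge3$ there are the allocations of \cite{cppr,mt}, and the optimal transport allocation of Huesmann and Sturm \cite{hs}. The latter has convex territories, but they need not contain their centers.

We consider the strongest natural form of the question: {\em is there an invariant fair allocation in which every territory is convex and contains its center?} We prove that there is, for all $d\ge2$ (Theorem~\ref{main}). As in \cite{hm}, the construction uses extra randomness.

The finite version is known \cite{bks,sakai,cay}. Its proof by repeated cuts gives no control of the diameters, and if the pieces degenerate into needles nothing survives in the infinite volume limit. Some long pieces are unavoidable, since in the plane the diameter of a territory always has infinite mean \cite{hp}. Our task is to confine them to a small part of the area.

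\section{Construction of a convex allocation}

Below, a {\em polygon} is convex and has integer area, unless said otherwise. The {\em charge} of a set $A$ is $Q(A)=\#(X\cap A)-|A|$. A polygon is {\em balanced} if its charge is zero. A set is {\em tileable} if it is a finite union of balanced polygons with disjoint interiors. The letters $c,C$ denote positive absolute constants.

Given two absolutely continuous probability measures on $\R^2$ and an integer $n$, there is a partition into $n$ convex sets that have measure $1/n$ for both \cite{bks,sakai,sob}. Replacing points by small discs, passing to the limit and using Hall's theorem, we get:
\begin{itemize}
\item[(F)] A balanced polygon can be tiled by closed polygons of unit area, matched to its centers so that each contains its own center.
\end{itemize}
So it suffices to cut a large balanced square into balanced polygons, most of which have bounded diameter.

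\subsection*{Sweeps}

A {\em sweep} explores a polygon one unit of area at a time, each unit being chosen using only what has been explored. Under the Poisson law the explored charge is a random walk $W$ with steps $\mathrm{Poisson}(1)-1$. We use the following standard estimates (see \cite{sp}), and their versions with signs reversed.
\begin{itemize}
\item[(W1)] $\P(W_t=y)\le C\min(t^{-1/2},t^{1/2}y^{-2})$.
\item[(W2)] The $v$-th visit to $y$ comes after time $t$ with probability at most $C(|y|+v)/\sqrt t$. The $v$-th return to $0$ comes by time $t$ with probability at most $C\sqrt t/v$, and later with probability at least $c\min(1,v/\sqrt t)$. If $\sigma$ is the first zero from time $\tau$ on, then $\P(\sigma>t)\asymp\sqrt{\tau/t}$ for $t\ge\tau$.
\item[(W3)] Started at $z$, the walk reaches $[y+x,\infty)$ before its $v$-th visit to $y$ with probability at most $C(v+(z-y)^+)/x$.
\end{itemize}
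A {\em random visit} $(y,v)$ is the $V$-th visit to $y$, where $V$ is independent and uniform in $\{v+1,\dots,2v\}$. Given the points, it equals any specified time with probability at most $1/v$.

For a polygon $P$ of area $T$, let $\mu_{P,q}$ be $\sqrt T$ times the Poisson law on $P$, restricted to $\{Q(P)=q\}$. Its mass is at most $C$. Let $u_P$ be the law of $T$ uniform points in $P$, so that $\mu_{P,0}\asymp u_P$. For any sweep and $0<\kappa<1/2$ we have:
\begin{itemize}
\item[(M1)] On events determined by the first $(1-\kappa)T$ units, $\mu_{P,q}$ is at most $C\kappa^{-1/2}$ times the Poisson law.
\item[(M2)] For $q\ge0$ and $x\ge1$, the $\mu_{P,q}$-measure of the event that $W$ stays below $q+x$ up to time $(1-\kappa)T$ is at most $C(\sqrt\kappa+x/\sqrt T)$. The case $q<0$ is symmetric.
\item[(M3)] Stop at a random visit $(y,v)$. On the event that this happens at time $t$, with swept polygon $P_t$, the Poisson law of the points in $P_t$ is at most $v^{-1}t^{-1/2}\mu_{P_t,y}$.
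\end{itemize}
Indeed, (M1) follows from (W1), and (M3) from the definitions. In (M2) the sum of the last $r$ steps must exceed $-x$ for all $\kappa T\le r\le T/2$, and (W1) applies to the first $T/2$ steps.

\subsection*{Exchanging charge}

The main lemma says that two adjacent polygons of opposite charges can be tiled together, even though their union is not convex. It is proved in Appendix~I.

\begin{lemma}\label{junction}
Let $\Lambda\ge C$. Let $P_1,P_2$ be polygons on opposite sides of a common boundary segment of length $b\ge\exp(\Lambda^C)$, with diameters at most $\Lambda b$ and areas at least $b^2/\Lambda$. Let $|q|\le\Lambda b$ and $x\ge e^{-\Lambda}$. There is a randomized procedure which, outside an event of $\mu_{P_1,q}\otimes\mu_{P_2,-q}$-measure at most $1/\Lambda$, tiles $P_1\cup P_2$ by balanced polygons. The tiles of area less than $xb^2$ have total area at most $\Lambda^C\sqrt x\,b^2$.

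The procedure runs in at most $b$ rounds. Each round removes one polygon from each side, and these are determined by the earlier rounds and by five parameters, each taking at most $b^3$ values. Every tile of area at least $xb^2$ is one of these polygons or one of the two final remainders.
\end{lemma}

\subsection*{Slicing}

We use Lemma~\ref{junction} to cut a polygon mostly into thin slices across its diameter. First we push the charge of a slice into a small part of it.

\begin{lemma}\label{ladder}
For every $\eps>0$ there are $m$ and $M$ with the following property. For a polygon $P$ of large area $T$ there is a randomized rule which succeeds with Poisson probability at least $1-\eps$. On success, $m\le|Q(P)|\le M\sqrt T$, and the rule cuts $P$ by vertical lines into $2m+1$ polygons $P_i$ of area at least $T/M$. Of these, $m+1$ are balanced. The other $m$ have charges within $1$ of $Q(P)/m$ and total area at most $\eps T$. Under each $\mu_{P,q}$, the joint law of the cuts and the points on success is at most $M\,\nu\otimes\bigotimes_i\mu_{P_i,Q(P_i)}$, for some probability measure $\nu$ on the cuts.
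\end{lemma}

\proof
Sweep $P$ from left to right and put $x_j=\lfloor jW_T/m\rfloor$. Call integers $0=a_0<b_0<a_1<\dots<a_m<b_m=T$ {\em admissible} if $W_{a_j}=W_{b_j}=x_j$ for all $j$, all gaps are at least $\delta T$, and $\sum_j(a_{j+1}-b_j)\le\eps T$.

Consider Brownian motion $B$ on $[0,1]$ and the levels $jB_1/m$. Let $\alpha_j$ be the first visit to the $j$-th level, and $\beta_j$ the last visit to it before $\alpha_{j+1}$. On $[\beta_j,\alpha_{j+1}]$ the path stays in a band of width $|B_1|/m$. So with probability tending to one as $m\to\infty$, these intervals all have length $O(m^{-3/2})$. Also $\alpha_j<\beta_j$, $\alpha_m<1$, and the local time at the $j$-th level increases just after $\alpha_j$ and just before $\beta_j$.

The rescaled walk and its local time converge jointly, uniformly on compact sets, to $B$ and its local time \cite{bor}. Hence, for $m$ large and then $\delta$ small, there are at least $\delta T^m$ admissible tuples with probability at least $1-\eps/2$. In that case choose one uniformly. Each of the at most $T^{2m}$ tuples is then chosen with probability at most $\delta^{-1}T^{-m}$. The domination holds with constant
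$\sqrt T\cdot T^{2m}\cdot\delta^{-1}T^{-m}\cdot(\delta T)^{-m-1/2}=\delta^{-m-3/2}$.
\eop

\begin{lemma}\label{slice}
There is $c_1>0$ such that for every small $\eps>0$ there is $M$ with the following property. Let $\Omega$ be a polygon of area $n$ and diameter $D$, with points of law $u_\Omega$. Put $\ell=\log n$ and $N=\lfloor\ell^{c_1}\rfloor$. There is a randomized rule which succeeds with probability $1-o(1)$ as $n\to\infty$, uniformly in $\Omega$. On success it tiles $\Omega$ by balanced polygons of three kinds:
\begin{itemize}
\item {\em thin} tiles, of area in $[n/(MN),2n/N]$ and diameter at most $D/N+2n/D$;
\item {\em ordinary} tiles, each of area at least $n\ell^{-9}$, of total area at most $C\eps n$;
\item {\em small} tiles, of total area at most $n\ell^{-2}$.
\end{itemize}
Let $P$ be the tile containing a uniform site. On the event that $P$ is thin, the joint law of $P$ and its points is at most $M\,\nu(dP)\,u_P$, for some probability measure $\nu$. On the event that $P$ is ordinary, the same holds with $e^{\ell^2}$ in place of $M$.
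\end{lemma}

\proof
Make a diameter horizontal. The height of $\Omega$ is at most $2n/D$. Rescale the axes, preserving area, so that this diameter has length $\sqrt n$. Then $\Omega$ contains a disc of radius $c\sqrt n$. Call a length, an area or an angle {\em tame} if it is within a factor $N^C$ of $\sqrt n$, $n$ or $1$ respectively. Constants depending on $\eps$ are less than $N$ for large $n$, so the exponents $C$ below do not depend on $\eps$.

\step{The lens}
Shrink the diameter by the factor $1-\eps$ towards the center of the disc. The $c\eps\sqrt n$-neighborhood of the resulting segment lies in $\Omega$. Take $N+1$ equally spaced points on the segment. Above and below each, put a vertex at distance $N^{-21}\sqrt n\,(2-\xi^2)$, where $\xi\in[-1,1]$ is the position along the segment. These vertices span a convex {\em lens}, of tame area $B\le n/N^{20}$.

Vertical lines through the vertices cut the rest of $\Omega$ into $2N$ {\em slices} and two ends. Each of these lies along one side of the lens. A negligible movement of the vertices makes all areas integers. The slices have areas between $c\eps n/N$ and $2n/N$, and the ends have total area at most $C\eps n$.

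Apply Lemma~\ref{ladder} to each slice. The balanced polygons obtained are the thin tiles. The points in a slice have law at most $C$ times the Poisson law, which gives the domination claimed for thin tiles.

The unbalanced polygons, the slices where the rule failed, and the two ends will be called {\em strips}. The points in any two slices are Poisson up to $o(1)$ in total variation. So by Chebyshev's inequality the strips have total area at most $C\eps n$ with probability $1-o(1)$. They are arranged cyclically around the lens. Each meets it in a segment of tame length, its {\em window}. Strips on the same side of the lens have charges of the same sign.

The total charge of a proper cyclic interval of strips is, up to rounding, a linear combination of the charges of the slices and ends. Its coefficients lie in $\{0,1/m,\dots,1\}$ and are not all equal. There are $O(m^2N^2)$ such combinations. By binomial anticoncentration, with probability $1-o(1)$ they all exceed $\Delta=\sqrt n/N^4$ in absolute value. They are also at most $N^2\sqrt n$.

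\step{Regularity}
The {\em record} is the list of polygons made so far, with their charges. A polygon $P$ in the list is {\em regular} if, apart from events that we count as failures, the joint law of the record and of the points in $P$ is at most $N^C\nu\otimes\mu_{P,Q(P)}$, with $\nu$ a probability measure on records. The lens, the slices and the ends are regular, after discarding unlikely charges by (W1). The strips are regular by Lemma~\ref{ladder}.

Suppose we remove at most $N^C$ polygons successively from a regular one. Each sweep is chosen from the record, and stops at a prescribed time or at a random visit with $v\ge\sqrt n/N^C$. If all the pieces and the remainder have tame areas, then all are regular. Indeed, by (M1) we may use the Poisson law up to a factor $N^C$. For a random visit, sum (M3) over $t\le n$. For a prescribed time, sum over the charges of size at most $N^C\sqrt n$. Given its area and charge, the points of a piece do not affect the later record.

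Given their charges, the lens and the slices and ends are independent, and they interact only through the record. So a piece of the lens and a piece of a strip are jointly regular, with the product of the two measures $\mu$. We use this remark a bounded number of times in succession. Each time, the exponents are chosen large compared with the earlier ones.

\step{Lanes}
We cut the lens into polygons called {\em lanes}. Each unbalanced lane will be assigned to a strip of the opposite sign, with which it shares a segment of tame length. The lanes assigned to a strip will cancel its charge exactly.

Start with each strip as a block, with its window {\em active}. While there are more than two blocks, merge two adjacent blocks whose total charges have opposite signs. The window of the block with the smaller absolute charge retires, and the other window stays active. At each merger, cut a {\em cap} from the lens by a chord between these two windows. The cap contains what is left of the retiring window and about a fraction $N^{-2}$ of the other. When two blocks remain, the rest of the lens is the last cap. With probability $1-o(1)$, each cap has charge at most $N^2\sqrt B$ in absolute value, so these charges have total size $o(\Delta)$.

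Treat the caps in order. Let $d$ be the uncancelled charge of the retiring strip. It differs from the charge of its block by $o(\Delta)$. Say $d>0$. Sweep the cap by disjoint chords joining the middle thirds of its parts of the two windows. The windows lie on different sides of the lens, so this covers a tame area at a tame rate.

Mark $J$ steps of equal area in the first half of this sweep, and put $y_0=\sqrt B\,J^{-1/3}$. Let $J$ be a large power of $N$. With high probability, each step has charge at most $y_0$ in absolute value, and the negative charges total more than $d$ in absolute value. Let $f_j$ be the absolute value of the total negative charge when the cap is cut at the first $j$ marks. Then $f_1=o(\Delta)$, the sequence $f_j$ increases by steps of at most $y_0$, and $f_J>d$.

Stop at the first $j$ with $f_j\ge d-2y_0$, and put $y=d-f_j$. Cut off two more lanes, at random visits $(-y,\lceil y_0\rceil)$ and $(y,\lceil y_0\rceil)$. By (W2) they have tame areas and fit in the sweep, with high probability. The rest of the cap is the last lane.

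Now the negative lanes have total charge exactly $-d$. Assign them to the retiring strip, and the positive lanes to the other strip. Since $\Omega$ is balanced, the last cap cancels both remaining strips. All lanes are regular.

\step{Matching}
Let a strip have lanes of charges $-e_1,\dots,-e_r$, meeting its window in segments $I_1,\dots,I_r$, in this order. For $i<r$, sweep what is left of the strip by a ray rotating about the end of $I_i$, and stop at a random visit $(e_i,v)$, where $v=\lceil\sqrt n/N^C\rceil$.

All the levels $e_1+\dots+e_i$ lie between $0$ and the charge of the strip. So by (W3), (M1) and (M2), with high probability these sweeps finish and leave a remainder of tame area. By (W2) all pieces have tame areas.

Each unbalanced lane now has a partner of opposite charge. There are at most $N^C$ pairs, and each is regular. Apply Lemma~\ref{junction} to each, with $\Lambda$ a large power of $N$ and $xb^2=n\ell^{-9}$. If $c_1$ is small, the hypotheses hold, all pairs are tiled with probability $1-o(1)$, and the small tiles have total area at most $n\ell^{-2}$.

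It remains to dominate the ordinary tiles. We have $u_\Omega\le C\sqrt n\times$Poisson, and there are at most $\exp(N^C\ell)$ records. Fix the record, the pair, the round and its five parameters. Under the Poisson law, the corresponding polygon is chosen before its points are examined, so those points are Poisson. The same is true of the remainders and the balanced lanes. Summing over all choices gives a factor less than $e^{\ell^2}$.
\eop

\subsection*{Iteration}

The points in a tile are no longer uniform. The {\em entropy} $H$ of a random balanced configuration in $P$ is its relative entropy with respect to $u_P$. The following lemma, proved in Appendix~II, reduces it.

\begin{lemma}\label{halve}
Let a polygon of large area $n$ carry a balanced configuration of entropy $H$. There is a randomized rule which gives up with probability at most $C(H+1)n^{-c}$. Otherwise it cuts the polygon into two balanced polygons of areas at most $0.6n$. Let $H'$ be the entropy of the part containing a uniform site, conditionally on that part, with $H'=0$ if the rule gives up. Then $\E H'\le0.7H+C$.
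\end{lemma}

\begin{lemma}\label{tight}
Take $n$ uniform points in a square of area $n$. There is a tiling as in {\rm(F)} in which, for all $r\ge2$, the expected number of tiles of diameter greater than $r$ is at most $Cn/\log r$.
\end{lemma}

\proof
We cut recursively. For a current polygon, let $H$ be its entropy conditional on its list of ancestors and their kinds. Let $\ell$ be the logarithm of its area, $\lambda=\log\ell$, and
\[
V=\log(\mathrm{diameter}^2/\mathrm{area})>0,\qquad U=V+C_2\log(1+H).
\]
Fix large constants $h_0$ and $C_2$, then a small $\eps$, then a large $n_0$.

If $H>h_0$, apply Lemma~\ref{halve}. If $H\le h_0$, apply Lemma~\ref{slice}. Should it fail, apply Lemma~\ref{halve} to the law conditioned on failure. A polygon is {\em abandoned} if it is a small tile, if Lemma~\ref{halve} gives up on it, or if $U>\sqrt\ell$. Abandoned polygons, and polygons of area less than $n_0$, are finished by (F).

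Follow the polygon containing a uniform site, and mark its next state by primes. At each step $\ell$ decreases by at least $\log(5/3)$. The probability of the first two kinds of abandonment is at most $C\ell^{-2}$. Exclude these outcomes from the expectations below. Then $\ell'\ge\ell-9\lambda$. Put $\theta=(\ell-9\lambda)^{-1/4}$. We claim that
\begin{equation}\label{drift}
\E e^{\theta(U'-U)}\le 1-\theta/2\qquad\text{if $H>h_0$ or $V\ge2\log N$},
\end{equation}
and that this expectation is bounded otherwise.

If $H>h_0$, then $V'\le V+1$ and $\E(1+H')\le0.8(1+H)$. So (\ref{drift}) follows from Jensen's inequality.

Let $H\le h_0$. An event of probability $\beta$ under the uniform law now has probability at most $(h_0+1)/\log(1/\beta)$. So Lemma~\ref{slice} fails with probability $o(1)$. Suppose an outcome (thin or ordinary) has probability $p$, and domination constant $M_*$ in that lemma. By the data processing inequality, the mean of $H'$ given this outcome is at most $(h_0+2)/p+\log M_*$. Given failure, it is at most $C(h_0+2)/p$.

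Use Jensen's inequality within each outcome, and $p^{1-\theta C_2}\le p+C\theta$. When $V\ge2\log N$, a thin tile has $V'\le V-\log N+O_\eps(1)$. An ordinary tile has $V'\le V+9\lambda$ and $\log\log M_*=2\lambda$. A failure gives $V'\le V+1$. Since $\theta\lambda\to0$,
\[
\E e^{\theta(U'-U)}\le1+\theta\bigl(-\tfrac12\log N+C\eps\lambda+O_\eps(1)\bigr).
\]
As $\log N\sim c_1\lambda$, this proves (\ref{drift}) for small $\eps$. For $V<2\log N$ the same computation, with $V'\le V+9\lambda$, gives boundedness.

Let $\Phi=\ell^{-2}\exp(\ell^{-1/4}U)$. Since $U\le\sqrt\ell$,
\[
\Phi'\le(1+C\lambda\ell^{-3/4})\,\Phi\,e^{\theta(U'-U)}.
\]
Hence $\E\Phi'\le\Phi$ in the cases covered by (\ref{drift}), and $\E\Phi'\le C\ell^{-2}$ otherwise. Initially $\Phi\le C\ell^{-2}$, and $\Phi\ge1$ whenever $U>\sqrt\ell$.

Let $n_0\le r\le n$. The sum of $\ell^{-2}$ over the steps with area at least $r$ is at most $C/\log r$. So, outside an event of probability $C/\log r$, we reach a polygon of area less than $r$ with $V\le\sqrt{\log r}$. Its diameter is at most $r$. Final tiles have unit area, so the lemma follows; the other values of $r$ are trivial.
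\eop

\noindent Passing to the limit gives our result.

\begin{theorem}\label{main}
For every $d\ge2$, the Poisson process of unit intensity in $\R^d$ has an isometry-invariant fair allocation in which each territory is convex, contains its center, and has a bounded polytope as its closure. The diameter $D$ of the territory containing the origin satisfies $\P(D>r)\le C_d/\log r$ for $r\ge2$.
\end{theorem}

\proof
Let $d=2$. Translate the tiling of Lemma~\ref{tight} so that a uniform site moves to the origin, and mark each center with its tile. The centers converge to the Poisson process. The diameters of the marks are tight. So are their numbers of corners, whose average is at most $6$ by Euler's formula. Take a subsequential weak limit.

The limit is translation-invariant. Its marks are convex polygons of unit area, with disjoint interiors, each containing its center. The centers have intensity one, so the marks cover almost every site. The tail bound passes to the limit. The territory of a center is the interior of its mark together with the center itself, and this set is convex.

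For $d>2$, cut $\R^d$ into the slabs $\R^2\times(z+[0,1)^{d-2})$, $z\in\Z^{d-2}$. The centers in each slab project to a planar Poisson process. Allocate to these independently, multiply the territories by the unit cube, and shift by a uniform vector of $[0,1)^{d-2}$. In every dimension, finish by applying a uniform orthogonal map.
\eop

\section{Further questions}

{\em Removing the extra randomness.}
Is there an equivariant convex allocation? The weak limit above does not provide one.

{\em Diameters.}
We do not expect the bound $C/\log r$ to be sharp. Can convex territories in the plane have the tail $C/r$ obtained in \cite{hm} for connected ones?

{\em Local geometry.}
Our construction does not exclude that a center lies on the boundary of its territory, or that a bounded set meets infinitely many territories. Can both be avoided?

\begin{thebibliography}{99}\small
\bibitem{bks} S. Bespamyatnikh, D. Kirkpatrick, J. Snoeyink. Generalizing ham sandwich cuts to equitable subdivisions. {\em Discrete Comput. Geom.} 24 (2000).
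\bibitem{bor} A. N. Borodin. On the asymptotic behavior of local times of recurrent random walks with finite variance. {\em Theory Probab. Appl.} 26 (1981).
\bibitem{cay} J. G. Carlsson, B. Armbruster, Y. Ye. Finding equitable convex partitions of points in a polygon efficiently. {\em ACM Trans. Algorithms} 6 (2010).
\bibitem{cppr} S. Chatterjee, R. Peled, Y. Peres, D. Romik. Gravitational allocation to Poisson points. {\em Ann. of Math.} 172 (2010).
\bibitem{dud} R. M. Dudley. Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. {\em Z. Wahrsch. Verw. Gebiete} 61 (1982).
\bibitem{dudbook} R. M. Dudley. {\em Uniform Central Limit Theorems.} Cambridge, 1999.
\bibitem{hhp} C. Hoffman, A. E. Holroyd, Y. Peres. A stable marriage of Poisson and Lebesgue. {\em Ann. Probab.} 34 (2006).
\bibitem{hm} A. E. Holroyd, J. B. Martin. Poisson allocations with bounded connected cells. {\em Electron. Commun. Probab.} 20 (2015).
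\bibitem{hp} A. E. Holroyd, Y. Peres. Extra heads and invariant allocations. {\em Ann. Probab.} 33 (2005).
\bibitem{hs} M. Huesmann, K.-T. Sturm. Optimal transport from Lebesgue to Poisson. {\em Ann. Probab.} 41 (2013).
\bibitem{kr} M. Krikun. Connected allocation to Poisson points in $\R^2$. {\em Electron. Commun. Probab.} 12 (2007).
\bibitem{ls} T. Leighton, P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. {\em Combinatorica} 9 (1989).
\bibitem{mt} R. Mark\'o, \'A. Tim\'ar. A Poisson allocation of optimal tail. {\em Ann. Probab.} 44 (2016).
\bibitem{sakai} T. Sakai. Balanced convex partitions of measures in $\R^2$. {\em Graphs Combin.} 18 (2002).
\bibitem{sob} P. Sober\'on. Balanced convex partitions of measures in $\R^d$. {\em Mathematika} 58 (2012).
\bibitem{sp} F. Spitzer. {\em Principles of Random Walk.} 2nd ed., Springer, 1976.
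\end{thebibliography}

\section*{Appendix I: two polygons with a common side}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{I.\arabic{lemma}}

We first treat polygons that are very long compared with their common segment. We then reduce to that case by repeatedly cutting into longer pieces.

A {\em junction} consists of an integer $q$ and sets $P_1\subset\{x\le0\}$, $P_2\subset\{x\ge0\}$ whose boundaries contain $I=\{0\}\times[0,b]$. The set $P_1$ is a polygon and carries $\mu_{P_1,q}$. There are two kinds of junction.
\begin{itemize}
\item In the {\em first kind}, $P_2$ is a polygon and carries $\mu_{P_2,-q}$. The junction is {\em solved} if $P_1\cup P_2$ is tileable.
\item In the {\em second kind}, $P_2$ is a triangle with side $I$, of any area, and carries the Poisson law. The junction is {\em solved} if $P_1\cup P$ is tileable for every polygon $P\supset P_2$ lying in the angle of $P_2$ at the origin, and every configuration in $P\setminus P_2$ with $Q(P)=-q$.
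\end{itemize}
The {\em defect} is the measure of the unsolved configurations. Put $T_i=|P_i|$ and $A_i=T_i/b^2$. A junction has parameters $F\ge1$, $s\ge3$, $S\ge10$ if
\[
|q|\le Fb,\qquad P_1\cup P_2\subset\{|y|\le sb+S|x|\}.
\]
Slopes are taken with respect to $|x|$. For a line through a point of $I$ and $\gamma>0$:
\begin{equation}\label{slope}
\begin{array}{l}
\text{if its slope is below $-S-\gamma$, the area of $P_i$ below it is at most $Cs^2b^2/\gamma$;}\\
\text{if its slope is above $S+\gamma$, the same holds for the area above it.}
\end{array}
\end{equation}

The next proof uses the fact that a monotone staircase can enclose a charge much larger than the standard deviation. This is due to Dudley \cite{dud}; see also \cite{ls}.

\begin{lemma}\label{long}
Let $m$ be large and $M=m^m$. A junction of the second kind with $s=3$, $F^2S\le\sqrt m$ and $A_1,A_2,b\ge M^{20}$ has defect at most $e^{-c\sqrt m}$.
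\end{lemma}

\proof
We explore less than half of $P_1$, so by (M1) we may use the Poisson law. Let $Z$ be the rhombus with vertices $(0,b/3)$ and $(0,2b/3)$ and sides of slopes $\pm10S$. Each $P_i$ contains $I$ and a point with $|x|\ge b$, so $Z\subset P_1\cup P_2$. View $Z$ as a square with origin at its left vertex. A {\em lower set} is a subset that is decreasing in both coordinates.

Divide a square of area $z^2$ into an $m\times m$ grid, and examine the $m$ cells of its antidiagonal. If their total charge is positive, take them and all cells below them, and recurse in the $m-1$ cells just above them. Otherwise recurse in the $m-1$ cells just below them, and take everything below those. After $m$ levels, discard the cells still undecided. We have a lower set.

The examined regions are disjoint. Their charges are independent, with standard deviations totalling at least $c\sqrt m\,z$ and variances totalling at most $z^2$. The lower set collects the positive parts of these charges, and the charge of an unexamined region. So its charge exceeds $c\sqrt m\,z$, except with probability $e^{-cm}$.

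Do this in the lowest quarter of $Z$. Do it with the opposite sign in the highest quarter, and add the other three quarters to that set. We get nested lower sets with charges above $c\sqrt{m|Z|}$ and below $-c\sqrt{m|Z|}$ respectively. Grow the first into the second continuously, one grid cell at a time. The charge has only upward jumps, so it takes every value in between.

We have $|Q(Z\cap P_1)-q|\le Cm^{1/4}\sqrt{|Z|}$, except with probability $e^{-c\sqrt m}$. So some lower set $Y$ makes $(P_1\setminus Z)\cup Y$ have charge zero. The two sides now both have charge zero. They are separated within $Z$ by a staircase with at most $CM$ vertices $v_0,v_1,\dots$, running from $(0,b/3)$ to $(0,2b/3)$.

On each side, rotate a ray upwards about $v_0$, then about $v_1$, and so on. For $j\ge1$, the ray starts along $v_jv_{j-1}$. Stop each ray at the first time when its piece has area at least $M^6b^2$ and charge zero.

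The largest absolute charge of the intersection of $Z$ with a triangle has mean at most $Cb$, since triangles form a Vapnik--Chervonenkis class \cite{dudbook}. Except with probability $C/M$, therefore, every piece has charge at most $M^3b$ inside $Z$, in absolute value. The part outside $Z$ is unexplored. A ray has stopped once the charge of that part has risen above $M^3b$ and then fallen below $-M^3b$. So each piece has area above $M^{10}b^2$ with probability $O(M^{-2})$. Except with probability $C/M$, the whole swept area is at most $CM^{11}b^2$.

By (\ref{slope}), all rays have slope at most $S+1$, and the first has slope at least $-S-1$. Each later slope is at least the preceding one minus $CM^{-6}$, since otherwise the piece would lie in a triangle that is too small. So all slopes lie in $[-2S,2S]$. The staircase is steeper than this, hence the rays do not meet it again, and the pieces and the two remainders are convex. The pieces have charge zero, so the remainders do too.

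In the triangle $P_2$, a ray that reached the upper side would have swept a third of the area. So all rays end on the lower side or on earlier rays, and the same cuts work in every $P$ allowed by the definition.
\eop

The reduction rests on the following observation. If the zeros of a random walk cut its time into intervals of lengths $t_j$, then each dyadic scale contributes comparably to $\sum\sqrt{t_j}$. Using $K$ scales gains a factor $K$.

\begin{lemma}\label{step}
Let $s\ge C$, $\eps\le c$, $w\ge s/\eps$ and $K\ge w^{C_0}$, with $C_0$ a large absolute constant. Consider a junction with $b\ge e^{10K}$, with $A_i^{\pm1},F,S\le e^{\sqrt K}$, and with $\eps sF\le\sqrt{A_1}$. For the first kind, assume $\eps sF\le\sqrt{A_2}$ and put $\eta=w^{-5}$. For the second kind, assume $w^2F\le\sqrt{A_2}$ and put $\eta=\eps^2$.

Call a junction of the second kind a {\em successor} if it has $s'=3$ and
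\begin{gather*}
b'\ge be^{-4K},\qquad F'=(1+C\eps)F,\qquad S'=S+K^6(A_1^{-1}+A_2^{-1}),\\
w^{-7}A_2\le A_1'\le w^5A_2,\qquad A_2'=\sqrt K\,A_1 .
\end{gather*}
If all successors have defect at most $\eta$, then the junction has defect at most $s^{-1/9}$.
\end{lemma}

\proof
Say $q>0$. The case $q<0$ is symmetric, and $q=0$ is trivial. We call $q$ the {\em debt}. Put
\[
G=G_1=\frac s{\sqrt{A_1}},\quad G_2=\frac{w^2}{\sqrt{A_2}},\quad g=\frac GK,\quad
\tau=\lceil e^{-4K}T_1\rceil,\quad \delta_0=\frac{G\sqrt\tau}w .
\]
Note that $FG\le w$.

\step{The procedure}
On each side we remove pieces from the bottom of what remains, by chords that start at an {\em apex} on $I$. A sweep starts with its chord pointing down, and rotates it upwards. All pieces and remainders are convex. In round $0$ the apex is at height $b/w$, and on side $i$ we stop at a random visit $(0,\lceil\sqrt{T_i}/w^2\rceil)$. Each later round has three parts, in which time and charge refer to the new piece.

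(1) On side 1, let $\sigma$ be the first zero from time $\tau$ on. Let $h_*$ be the largest number of the form $\tau(1+1/w)^j$ not exceeding $e^K\tau$. Let $h$ be $\sigma\wedge h_*$ rounded up to a number of this form. The {\em credit} of the round is $g\sqrt h$, and its {\em allowance} is $\delta=\delta_0+g\sqrt h$.

The apex first jumps up by $\delta_0$. In each step $t\ge2$, we pivot the chord about its far end so as to raise the apex by $g\sqrt{t\wedge h}-g\sqrt{(t-1)\wedge h}$, stopping short if a unit of area has been swept. We complete the unit by rotating about the apex. This rule uses only explored points, and the total rise is at most $\delta$.

The round is {\em in range} if $K^4\tau\le h<h_*$. In that case let $d$ be the smaller of the unpaid debt and $\lfloor(1+C_1\eps)Fg\sqrt h\rfloor$, and continue after $\sigma$ to a random visit $(d,\lceil\sqrt h/K\rceil)$. Otherwise let $d=0$ and stop at $\sigma$. Here $C_1$ is a large constant and $C_1\eps\le1$.

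(2) On side 2, move the apex to the same height. Rotate until a random visit $(-d,v)$, where $v=\lceil\delta/G_2\rceil$.

(3) The round is {\em lucky} if the union of the two pieces is tileable and their areas are less than $e^{-K}T_1$ and $e^{-K}T_2$. Then $d$ is paid. Otherwise, continue rotating on each side until the piece is balanced, and pay nothing.

When the debt is paid, both remainders are balanced and we stop. Put $\kappa=s^{-1/4}$. Each side has a {\em budget} of area, equal to $(1-\kappa)T_i$ for a polygon and to $T_2/w$ for the triangle. Within this budget no chord reaches the upper side of the triangle. So if the debt is paid within the budgets, with the apex in $I$, the junction is solved.

Until the last part of the proof we use the Poisson law. If the procedure ends early, we continue the walks with independent steps and disregard the geometry.

The pairs $(\sigma,\delta)$ of different rounds are independent and identically distributed. By (W2), the mean credit is of order $gK\sqrt\tau=G\sqrt\tau$. We allow $R$ rounds, where $R$ is $(1-C/w)b$ divided by the mean credit. Thus
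\begin{equation}\label{rounds}
R\sqrt\tau\asymp b/G=\sqrt{T_1}/s .
\end{equation}
Allowances are at most $be^{-K}$. By Chebyshev's inequality, except with probability $C/w$, they total at most $(1-2/w)b$ and the credits total at least $(1-C/w)b$. By (W2), except with probability $C/w$, round $0$ removes area at least $T_i/w^6$ from each side. We assume this from now on.

\step{Shapes of the pieces}
The {\em reach} $a$ of a chord is its extent in $|x|$. Compare the current chord with the last chord of an earlier round. Suppose that since then the apex has risen by $U$ and area $\Sigma$ has been swept. The triangle formed by the two apexes and the current far end has been swept, so
\begin{equation}\label{reach}
aU\le2\Sigma .
\end{equation}
If the far end lies on that earlier chord, the triangle is all that has been swept since. Then equality holds, and the slope has dropped by $U/a$.

Otherwise, if the far end lies on no earlier chord, it is on $\partial P_i$. Then the area of $P_i$ on each side of the chord is at least $T_i/w^6$. One of the two parts lies in $\{|x|\le a\}$, so $a\ge be^{-2\sqrt K}$.

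Let $U_j$ and $\Sigma_j$ be the total rise and the total area, on side $i$, in the $j$ rounds preceding a given one, not counting round $0$. Then
\begin{equation}\label{wald}
\E\max\{U_j:\Sigma_j\le T\}\le CG_i\sqrt T .
\end{equation}
To see this, bound the area of a round from below by a variable $\sigma_i$. Take $\sigma_1=\sigma$, and let $\sigma_2$ be the time between the first and the $(v+1)$-th visit in part (2). The pairs $(\delta,\sigma_i)$ are i.i.d. Summing backwards until the first $\sigma_i>T$ bounds the left side by $\E[\delta;\sigma_i\le T]/\P(\sigma_i>T)$. On side 1 this vanishes for $T<\tau$, and otherwise we use $\E\delta\le CG\sqrt\tau$ and (W2). On side 2 we use $\delta\le G_2v$ and (W2), given $\delta$.

Fix a round after the first $e^{K/2}$, and condition on its value of $h$, which is independent of the past. Suppose it is in range. Except with probability $C/w^2$, the past is such that the following hold.
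\begin{itemize}
\item[(a)] On side 1, $a\ge\sqrt h/(w^5G)$ at all times in $[h/w^2,2h]$.
\item[(b)] The pivoting is never stopped short after time $h/w^2$.
\item[(c)] On both sides, the last chord of the preceding round has slope at least $-S'+K^5/A_i$.
\end{itemize}

For (a), apply (\ref{wald}) and Markov's inequality at $T=4^kh$, $k\ge0$. This gives $U_j\le w^2G(h+\Sigma_j)/\sqrt h$ for all $j$. The rise in the current round is at most $2g\sqrt h$, so the equality case of (\ref{reach}) gives (a). For a chord ending on $\partial P_1$, the bound $be^{-2\sqrt K}$ is larger than needed.

For (b), note that by (W2) a round on side 1 has area above $T$ with conditional probability at most $C(1+FG)\sqrt{\tau/T}$. Take $j=\lfloor\sqrt{h/\tau}/w^3\rfloor$. Then $\Sigma_j\le h$ except with probability $C/w^2$, while $U_j\ge j\delta_0$. By (\ref{reach}), $a\le Cw^4\sqrt h/G$ up to time $\lceil h\rceil$. So each pivot after time $h/w^2$ sweeps area at most $Cw^5/K<1$.

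For (c), except with probability $C/K$ we have $\Sigma_1\ge e^{-5K}T_i$, by (W2), and $U_j\le K^2G_i\sqrt{\Sigma_j}$ for all $j$, by (\ref{wald}) at $O(K)$ dyadic values of $T$. Follow the chord back to the chord on which it ends, and so on, until one ends on $\partial P_i$. By (\ref{slope}), this last one has slope at least $-S-Cs^2w^6/A_i$.

The reaches increase along this chain, and by (\ref{reach}) they lie in $O(K)$ dyadic intervals. The links with reach at most $\alpha$ form an initial part of the chain. Their totals satisfy $\Sigma\le\alpha U/2$ and $U\le K^2G_i\sqrt\Sigma$, so $U\le K^4G_i^2\alpha$. Each dyadic interval therefore lowers the slope by at most $2K^4G_i^2$. This proves (c).

By (\ref{slope}) and the budgets, all slopes are at most $S'$. If part (1) stops by time $2h$, then by (a) its last chord has slope at least that of the preceding round minus $G^2$, hence at least $-S'$.

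\step{Most of the credit is lucky}
Call a round {\em spoiled} if it is out of range, is among the first $e^{K/2}$, violates one of (a)--(c), or has part (1) lasting beyond time $2h$. The rounds out of range carry a fraction $O(\log K/K)$ of the mean credit. Given $h$ in range, the last possibility has probability at most $C(Fg+1/K)\le Cw/K$. So the spoiled rounds have expected total credit at most $Cb/w^2$.

Consider an unspoiled round in which part (1) stops at time $t\in[h/2,2h]$. The past, $h$ and $t$ determine the whole sweep on side 1 up to then, the number $d$, and the apex on side 2.

Let $I'$ be the part of $I$ traversed by the apex after time $\lceil h/w^2\rceil$, and let $b'$ be its length. By (b), $b'\ge(1-C/w)g\sqrt h$. So $\delta\le2b'$ and $d\le F'b'$. Let $Z$ be the triangle with side $I'$ whose third vertex is the point of the last chord at distance $a'=2\sqrt K A_1b'$ from $I$. By (a), all reaches $a$ after time $h/w^2$ satisfy
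\[
a'/a\le Cw^5s^2/\sqrt K\le K^{-2/5}.
\]
It follows that $Z$ lies in the piece and above the chord at time $\lceil h/w^2\rceil$. It also follows that $Z$ contains at most a fraction $K^{-1/3}$ of each later unit of area. Indeed, the fraction within distance $a'$ of $I$ is at most $2a'/a$ for a pivot, and at most $(a'/a)^2$ for a rotation, with $a$ the least reach during it.

By (W2), except with probability $C\eps$, the piece on side 2 has area $t'$ in $[\eps^2v^2,(v+d)^2/\eps^2]$. In that case it forms a successor with $Z$, after reflecting both axes and changing the sign of $d$. If this successor is solved, the round is lucky.

For a configuration $\zeta$ in $Z$, let $f(\zeta)$ be the probability that $t'$ is in this interval and the successor is unsolved. If $\zeta$ is Poisson, summing (M3) over $t'$ gives
\[
\E f\le C(1+d/v)\,\eta/\eps\le C\eps .
\]
Here $d/v\le Cw^3$ for the first kind, and $d/v\le C$ for the second.

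The actual configuration in $Z$ is biased by the values of $h$ and $t$. But these depend on the points only through the counts $\mathcal N$ in the unit steps. We claim that, for fixed $h,t$ and under the Poisson law, the event
\[
E_{h,t}=\{\E(f\mid\mathcal N)>\E f+\eps\}
\]
has probability at most $\exp(-K^{1/4})$. Put $r=\lfloor K^{1/3}\rfloor$. Randomly assign the points of each step to $r$ disjoint classes, each with probability equal to the fraction of the step inside $Z$, leaving the others unassigned. Resample the points of each class uniformly in that part of $Z$. This gives $r$ independent Poisson configurations in $Z$. The average of $f$ over them has conditional mean $\E(f\mid\mathcal N)$. Jensen's inequality and Hoeffding's exponential moment bound give probability at most $\exp(-2r\eps^2)$, as claimed.

The event $E_{h,t}$ depends only on the steps after time $h/w^2$. To produce the values $h$ and $t$, the walk must have $\sigma>h/(2w^2)$, must be at $d$ at time $t$, and must be stopped there. Apply (W1) to the steps between $h/(2w^2)$ and $h/w^2$. The probability that $h,t$ occur together with $E_{h,t}$ is at most
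\[
Cw\sqrt{\tau/h}\cdot\frac{Cw}{\sqrt h}\cdot\frac K{\sqrt h}\cdot e^{-K^{1/4}} .
\]
Multiply by the credit $g\sqrt h$, and sum over $t\le2h$ and the $O(Kw)$ values of $h$. The result is much less than $\eps G\sqrt\tau$.

Thus, given the past, the expected credit that a round loses by being unspoiled but unlucky is at most $C\eps G\sqrt\tau$. Apply Chebyshev's inequality to the corresponding martingale, and Markov's inequality to the spoiled rounds. The total credit of the unlucky rounds has mean at most $C\eps b$, and is at most $C\eps b$ except with probability $C/s$. For $C_1$ large, the debt is then paid within $R$ rounds, unless a budget runs out first.

\step{The budgets}
Put $x=\sqrt{T_i/s}$ for a polygon, and $x=\sqrt{T_2/(ws)}$ for the triangle. On side 1, every level at which the total swept charge is asked to stop lies in $[0,q]$. By (W3), the probability that this charge reaches $q+x$ during the procedure is at most
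\[
\frac Cx\Bigl(\frac{\sqrt{T_1}}{w^2}+R\sqrt\tau+\frac RK\E\sqrt h+\eps Fb\Bigr)\le Cs^{-1/2}.
\]
The four terms come from round $0$, the waits for $\sigma$, the random visits, and the unlucky rounds. We have used (\ref{rounds}) and $\E\sqrt h\le CK\sqrt\tau$. Likewise the charge on side 2 reaches $-q-x$ with probability at most $C(\sqrt{T_2}/w^2+\eps Fb)/x\le Cs^{-1/2}$.

Now return to the measures of the junction. All exceptional events so far have Poisson probability at most $Cs^{-1/2}$, and we need them only within the budgets. By (M1), used on at most two sides, they have measure at most $Cs^{-1/2}/\kappa$.

Outside them, failure means that some side uses its whole budget without its charge reaching $q+x$ (or $-q-x$). For a polygon this has measure at most $Cs^{-1/8}$, by (M2). For the triangle it has probability at most $C(q+x)/\sqrt{T_2/w}\le Cs^{-1/2}$. The total is less than $s^{-1/9}$.
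\eop

\noindent{\bf Proof of Lemma~\ref{junction}.}
The polygons form a junction of the first kind, with $F=\Lambda$, $S=10$ and $\Lambda^{-1}\le A_i\le\Lambda^2$. We apply Lemma~\ref{step} to it and to successive generations $j=1,2,\dots$ of successors, with
\begin{align*}
&s_0=\Lambda^{20},&&\eps_0=\Lambda^{-22},&&w_0=s_0/\eps_0,\quad L=w_0^{100},\\
&s_1=w_0^{45},&&\eps_1=w_0^{-55},\\
&s_j=(L+j)^{36},&&\eps_j=(L+j)^{-2}&&(j\ge2).
\end{align*}
Take $w_j=(L+j)^{38}$ for $j\ge1$, and $K_j=(L+j)^{C_3}$ for $j\ge0$, with $C_3$ a large constant. Then $s_{j+1}^{-1/9}\le\eta_j$ for all $j$.

Since $\sum\eps_j$ is small, $F\le2\Lambda$ in every generation. In generation $1$ we have $A_1\ge w_0^{-8}$ and $A_2\ge\sqrt{K_0}/\Lambda$. In any two steps, each $A_i$ gains one factor $\sqrt K$ and loses at most one factor $w^7$. So in generation $j\ge2$,
\[
(L+j)^{jC_3/20}\le A_i\le(L+j)^{jC_3}.
\]
The increments of $S$ are therefore summable, and $S\le L^C$ throughout.

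Stop at a generation $k=L^C$ so large that $F^2S\le\sqrt k$. If $b\ge\exp(\Lambda^C)$ with a large enough $C$, all hypotheses of Lemma~\ref{step} hold up to then. Lemma~\ref{long} with $m=k$ bounds the defects in generation $k$ by $e^{-c\sqrt k}\le\eta_{k-1}$. By backward induction, the procedure of Lemma~\ref{step} succeeds on the original junction outside measure $s_0^{-1/9}\le1/(2\Lambda)$.

The five parameters of a round are $h$, the two stopping times in parts (1) and (2), and the two final areas. A lucky round produces only tiles of area less than $xb^2$, and any other round produces two balanced polygons. By (W2) and (\ref{rounds}), the expected number of pieces of area greater than $t$ is at most $\Lambda^Cb/\sqrt t$ under the Poisson law. So the pieces of area less than $xb^2$ have expected total area at most $\Lambda^C\sqrt x\,b^2$. Markov's inequality and (M1) finish the proof.
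\eop

\section*{Appendix II: halving}

We prove Lemma~\ref{halve}. We first show that for $C\le k\le n^{1/100}$ there is a deterministic family $\mathcal C_k$ of at most $Ck^3n$ cuts, each leaving integer areas at most $0.6n$, with the following property. Under the uniform law, with probability at least $1-e^{-k}$, at least $R=k^{-16}\sqrt n$ of these cuts are balanced.

After an affine map, the polygon lies between discs of radii $c\sqrt n$ and $C\sqrt n$ about its centroid. By Gr\"unbaum's inequality, a line through the centroid leaves at least $4/9$ of the area on each side. So all lines within $c\sqrt n$ of the centroid split it in an admissible ratio. Put $3k$ equally spaced points $o_j$ on a circle of radius $c\sqrt n$ in this region. Let $D_j$ be the disc of radius $r=c\sqrt n/k^2$ about $o_j$, so small that no strip of width $r$ meets three of these discs.

For each $j$, turn an oriented chord through $o_j$ by the angle $\pi$, in $O(k^2)$ small moves. Perform each move as two sweeps, moving first one end and then the other. Each sweep stays in a strip of width $r/10$ whose axis passes through $o_j$. Let $\mathcal C_k$ consist of all positions in these sweeps that cut off an integer area. Reversing a chord changes the sign of the charge on its left. So for each $j$, this charge changes sign during one of the sweeps.

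Fix a sweep and the points in the region it covers. Call a value of the initial charge {\em bad} if it would give a change of sign but fewer than $R$ balanced cuts. Put $u=\lceil k^{-7}\sqrt n\rceil$. We claim that there are at most $Cuk^2$ bad values, except with probability $e^{-ck^2}$. We may use the Poisson law, and assume that the walk moves by at most $k\sqrt n$ and has no step as large as $u/2$.

Call a level $x>0$ {\em poor} if it is visited fewer than $R$ times before the walk reaches $x+u$, and similarly for $x<0$. Each bad value corresponds to a poor level, or to a level within $2u$ of an end of the walk. Along an arithmetic progression of $O(k^8)$ levels with spacing $2u$, each level is poor with conditional probability at most $CR/u\le Ck^{-9}$, by (W3). So the exponential of the number of poor levels in the progression has bounded mean. By Jensen's inequality the same holds for the average of this number over the $2u$ progressions. The claim follows.

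Choose one sweep for each $j$. Each of their strips meets at most one disc other than its own. So we can select $k$ of the sweeps such that no selected strip meets another selected disc.

For each selected $j$, consider the two symmetric parts of $D_j$ outside its strip. Except with probability $e^{-n^c}$, they hold at least $cr^2$ points. Condition on everything except the division of these points between the two parts. This adds independent binomial variables to the initial charges of the $k$ sweeps, and leaves their sets of bad values unchanged. So, when the claim holds, all $k$ initial charges are bad with probability at most $(Cuk^2/r)^k\le(Ck^{-3})^k$. There are at most $8^k(Ck^2)^k$ ways of choosing the $k$ sweeps. A union bound proves the property of $\mathcal C_k$.

Now let the configuration have density $\rho$ with respect to the uniform law, and entropy $H$. Take the least $k$ in the allowed range, among the powers of two, for which $\mathcal C_k$ has at least $R$ balanced cuts. Choose one of them uniformly. Give up if there is no such $k$. The search passes beyond $k$ with probability at most $(H+1)/k$. This bounds the probability of giving up, and shows that $\E\log k\le\log(H+2)+C$.

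Compare the joint law of $k$, the cut and the points with the following reference law. Give $k$ the weight $1/k$, choose a uniform cut in $\mathcal C_k$, and put independent uniform balanced configurations in the two parts. A given cut is balanced with uniform probability at most $C/\sqrt n$. So the density of the first law with respect to the second is at most
\[
\rho\cdot k\,|\mathcal C_k|\cdot\frac{C}{R\sqrt n}\le C\rho\,k^{20}.
\]
By the chain rule and superadditivity of relative entropy, the conditional entropies of the two parts have expected sum at most $H+C\log(H+2)$. Forgetting $k$ does not increase this. A uniform site falls in each part with probability at most $0.6$, so $\E H'\le0.7H+C$.
\eop

\end{document}
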